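# One weak time modulation refocuses every source in every absorbing medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point source at an unknown position emits a pulse inside an unknown, absorbing, dispersive medium with bounded measurable coefficients. We may modulate the material in time on one arbitrarily small patch outside the unknown region. We prove that a single modulation, chosen in advance, makes the total field refocus at the source, for all source positions and all media satisfying given bounds. The gain and the resolution are arbitrary, and no measurement is made. More generally, the final field can approximate any continuous function of the medium, the source position and the observation point. The modulation is nonnegative and arbitrarily small in the log-Lipschitz norm; the corresponding statement for the Lipschitz norm is false. When the pulse is also unknown, we characterize the attainable fields. This gives a universal time mirror for conducting media.

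## 1. Introduction

### 1.1 The model

Let $d\in\{2,3\}$, let $B_R\subset\mathbb R^d$ be the open ball of radius $R$ about $0$, and put $B=B_1$. In a Debye medium with conductivity, modulated by $V(t,x)$, consider

$$\partial_t^2(\varepsilon F+P)+\sigma\partial_tF-\Delta E=g'(t)\delta_z,\qquad \tau_D\partial_tP+P=\varepsilon_DF,\qquad F=(1+V)E. \tag{1}$$

For $d=2$ this is the transverse-magnetic Maxwell–Debye system of Liu and Wu [LW], with the magnetic field eliminated. For $d=3$ it is a scalar wave model.

We allow any distribution of relaxation rates. Fix $\Lambda\ge1$ and a nonnegative measure $\nu_0$ on $[0,\Lambda]$ of mass at most $\Lambda$. A *medium* is a pair $m=(\varepsilon,\nu)$, measurable in $x$, such that:

- $\Lambda^{-1}\le\varepsilon(x)\le\Lambda$;
- $\nu(x,\cdot)$ is a nonnegative measure on $[0,\Lambda]$ of mass at most $\Lambda$;
- $(\varepsilon,\nu)=(1,\nu_0)$ outside $B$.

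The case $\nu_0=0$ is a vacuum exterior. The set $\mathcal M$ of **all** media is compact and metrizable in the weak-$*$ topology of the dual of $L^1(B)\times L^1(B;C[0,\Lambda])$. Put

$$P_\lambda u(t)=\int_0^\infty\lambda e^{-\lambda t'}u(t-t')\,dt',\qquad Y_mu=\varepsilon\partial_tu+\int(u-P_\lambda u)\,\nu(x,d\lambda),$$

and $q_m=\partial_tY_m$, $L_m=q_m-\Delta$. The subscript $0$ refers to the homogeneous medium $(1,\nu_0)$. A function is *causal* if it vanishes for $t\ll0$. Let $E^V_{m,g,z}$ be the causal solution of

$$q_m\big((1+V)E\big)-\Delta E=g'(t)\delta_z. \tag{2}$$

Equation (1) is the case $\nu=\sigma\delta_0+(\varepsilon_D/\tau_D)\delta_{1/\tau_D}$. A *pulse* is a real smooth function $g$ supported in $[0,1]$.

Fix an open ball $\omega$, however small, whose closure misses $\overline B$. Let $\mathcal V_\eta$ be the set of $V\in C_c^\infty((0,\infty)\times\omega)$ with $0\le V\le1$ and

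$$\|V\|_{LL}:=\sup|V|+\sup_{X\ne X'}\frac{|V(X)-V(X')|}{|X-X'|\log(e+|X-X'|^{-1})}<\eta,\qquad X=(t,x).$$

This norm controls every Hölder norm of exponent less than one.

### 1.2 Results

**Theorem A.** *Let $g\ne0$ be a pulse, let $K=(K_0,K_1)\in C(\mathcal M\times\overline B\times\overline B;\mathbb R^2)$, and let $\eta>0$. For every sufficiently large $T$ there is $V\in\mathcal V_\eta$ such that*

$$|\partial_t^rE^V_{m,g,z}(T,x)-K_r(m,z,x)|<\eta,\qquad r=0,1,$$

*for all $m\in\mathcal M$ and all $z,x\in\overline B$.*

Here are three choices of $K$.

- **Refocusing.** Take $K=(A(1-|x-z|/\varrho)_+,0)$. In every medium, the total field in $B$ at time $T$ is, up to $\eta$, a spot of height $A$ and radius $\varrho$ centred at the source. The radius is unrelated to the wavelength of $g$.
- **Time reversal without loss.** For $t_1\ge1$, take $K=(E^0_{m,g,z},-\partial_tE^0_{m,g,z})(t_1,x)$.
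- **Imaging.** Take $K_0=(\phi*\varepsilon)(x)$ with a mollifier $\phi$. The field becomes a picture of the unknown permittivity.

For smooth media, the setting of [LW], we also get a focus in time.

**Theorem B.** *Let $\mathcal M'\subset\mathcal M$ be a family of media (1) whose coefficients $(\varepsilon,\sigma,\varepsilon_D,1/\tau_D)$ form a compact subset of $C^\infty(\mathbb R^d)^4$. There is $a>0$ with the following property. For every pulse $g\ne0$, all $\varrho,\eta>0$ and every sufficiently large $T$, some $V\in\mathcal V_\eta$ satisfies*

$$E^V_{m,g,z}(T,z)>1,\qquad |E^V_{m,g,z}(T+t,x)|<\eta+\big(1-|(t,x-z)|/\varrho\big)_+$$

*for all $m\in\mathcal M'$, $z,x\in\overline B$ and $|t|\le a$.*

Now let the pulse be unknown too. Let $Z$ be a compact set of pairs $\zeta=(g,z)$, with $z\in\overline B$ and the $C^\infty$ topology on pulses. Let $\mathcal M'\subset\mathcal M$ be closed.

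Call $K:\mathcal M'\times Z\times\overline B\to\mathbb R^2$ *attainable* if the conclusion of Theorem A holds on $\mathcal M'\times Z\times\overline B$ for every $\eta>0$. Call a finite signed measure $\mu$ on $Z$ *silent in $m$* if $\int E^0_{m,\zeta}\,d\mu(\zeta)$ vanishes outside $\overline B$ at all times.

**Theorem C.** *The function $K$ is attainable if and only if it is continuous and $\int K(m,\zeta,x)\,d\mu(\zeta)=0$ whenever $\mu$ is silent in $m$.*

*In particular, let $\mathcal M'$ consist of all media with $\nu=\sigma(x)\delta_0$ in $B$. Then the time-reversed data $(E^0_{m,\zeta},-\partial_tE^0_{m,\zeta})(t_1,\cdot)$ are attainable for every $Z$ and every $t_1\ge1$.*

By linearity the last statement extends to superpositions of sources. It therefore covers every bounded family of smooth currents supported in $[0,1]\times\overline B$.

**Proposition D.** *If $\nu_0(\{0\})>0$, Theorem A is false with the Lipschitz norm in place of $\|\cdot\|_{LL}$.*

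### 1.3 Previous results

Time reversal by a sudden modulation was demonstrated by Bacot et al. [Ba]. Bal, Fink and Pinaud [BFP] and Pinaud [P] proved that the resulting field contains a reversed wave and estimated the remainder. Modulations tailored to absorbing media were studied numerically in [W].

The closest theorem is that of Liu and Wu [LW]. For a smooth medium, they show that a microlocally selected part of the term linear in $V$ focuses at the source on the wavelength scale. Their modulation is computed from measurements of the particular outgoing wave and from the lossless propagator of the particular medium. They assume a regular family of rays, and they do not estimate the rest of the field.

Arbitrarily sharp focusing in unknown media is known with active boundary sources [DKL, KKLO]. There the medium is smooth and lossless, and the sources are computed from its Neumann-to-Dirichlet map. In bilinear control, Beauchard, Perrin and Pozzoli [BPP] prove global approximate controllability results for waves on a torus. They steer one known state of one known equation, using potentials of unrestricted size acting on the whole torus.

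In Theorem A, one small localized control works for the total field, for all source positions and for an infinite-dimensional class of rough lossy media. To our knowledge this was not known even for smooth lossless media.

### 1.4 Method and scope

The proof has two main steps.

1. A weak modulation can record a number from the field, keep it for any length of time, and then emit a prescribed wave multiplied by that number (Section 4). It converts the field to a high frequency, holds it in place by parametric resonance, and converts it back.
2. Emitting a stored number and recording the echo multiplies it by a scattering datum of the medium. A fixed modulation can therefore evaluate any polynomial in the scattering data. These data determine the medium, so the Stone–Weierstrass theorem applies (Section 5).

The stopping and growth of waves in the momentum gap of a time-periodic medium is known in physics; see [As]. Log-Lipschitz regularity as the threshold for polynomial growth in frequency goes back to [CDS]. Polynomial approximation is a basic idea of ensemble control [LK], and polynomials in unknown dynamics are used to rewind finite-dimensional quantum systems in [TDN].

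Our results are existence theorems for the exact linear model with a known exterior. We do not bound $T$ or the modulation frequency, whereas [LW] uses one explicit short pulse. The field may be very large outside $B$ or at earlier times. We make no claim about noise or about the vector Maxwell system in three dimensions.

For the constructions we may shrink $\omega$ and rotate coordinates. Thus we assume that $\operatorname{diam}\omega<\operatorname{dist}(\omega,B)$ and that $\omega$ is centred on the $x_2$-axis. Lines through $\omega$ parallel to the $x_1$-axis then miss $\overline B$. Unlabelled norms are $L^2$ norms.

## 2. Estimates and local decay

We can write

$$q_mu=\varepsilon\partial_t^2u+w_1\partial_tu-w_0u+w_2*_tu. \tag{3}$$

Here $w_1=\int\nu(x,d\lambda)$, $w_0=\int\lambda\,\nu(x,d\lambda)$, and $w_2=\int\lambda^2e^{-\lambda t}\nu(x,d\lambda)\le C(1+t)^{-2}$ for $t\ge0$.

**Lemma 1.** *Let $V\in C_c^\infty$ with $0\le V\le1$, and let $f\in C^\infty(\mathbb R;L^2)$ be causal. The equation $q_m((1+V)E)-\Delta E=\partial_tf$ has a unique causal solution in $C^\infty(\mathbb R;L^2)$. If $V=0$, then*

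$$\|E(t)\|\le2\Lambda\int_{-\infty}^t\|f\|. \tag{4}$$

*If $f=0$ for $t\le0$, then, with $C=C(r,T,\Lambda)$,*

$$\sup_{t\le T}\|\partial_t^rE\|_{H^2}\le C(1+\|V\|_{C^{r+3}})^C\,e^{C\|\partial_tV\|_\infty}\sum_{l\le r+2}\sup_{t\le T}\|\partial_t^lf\|. \tag{5}$$

*Proof.* We may take $f$ real. Put $A=\int_{-\infty}^tE$ and $F=(1+V)E$, so that $Y_mF-\Delta A=f$. Multiplication by $E$ gives

$$\frac12\int\big(\varepsilon(1+V)E^2+|\nabla A|^2\big)(t)+\int_{-\infty}^t\!\int\Big(\frac\varepsilon2V_tE^2+\int E(F-P_\lambda F)\,d\nu\Big)=\int_{-\infty}^t\!\int fE. \tag{6}$$

Since $P_\lambda$ is a contraction of $L^2(-\infty,t)$, this proves (4).

Next apply $\partial_t^l$ to the equation for $A$ and multiply by $\partial_t^lE$. Apart from the principal terms, those containing $\partial_t^lE$ have coefficients $O(1+\|V_t\|_\infty)$. The others contain lower time derivatives of $E$, with coefficients $O(\|V\|_{C^{l+1}})$. Gronwall's inequality and induction bound these derivatives in $L^2$. The identity $\Delta E=q_mF-\partial_tf$ then gives (5). The same estimates give existence by Galerkin's method, and uniqueness. ∎

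Write $G_m$ for the causal inverse of $L_m$. Outside $\overline B$, a solution of $L_mu=f$ satisfies $\Delta u=q_0u-f$. By interior elliptic regularity, $L^2$ bounds on all time derivatives of $u$ and local $C^\infty$ bounds on $f$ give local $C^\infty$ bounds on $u$ there, uniformly in $m$.

**Point sources.** Fix $N\in L^2$, smooth away from $0$ and supported in a ball about $0$ of radius less than $\operatorname{dist}(\omega,B)$, with $-\Delta N=\delta_0+N^\flat$ and $N^\flat\in C_c^\infty$. This is possible because $d\le3$. Write $N_y=N(\cdot-y)$. If $V=0$ or $y\in\overline B$, then

$$E^V_{m,g,y}=g'N_y+\widetilde E,$$

where $\widetilde E$ is given by Lemma 1 with $f=-gN_y^\flat-q_m(gN_y)$. We use this for all $g$ in the space $\mathcal P$ of smooth causal functions with every derivative, including the zeroth, in $L^1$.

**Resolvents.** The Laplace symbol of $q_m$ is

$$q_m(s)=s^2\Big(\varepsilon+\int\frac{\nu(x,d\lambda)}{s+\lambda}\Big).$$

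For $\operatorname{Re}s>0$ we have $\operatorname{Re}(q_m(s)/s)\ge\Lambda^{-1}\operatorname{Re}s$. Hence $R_m(s)=(q_m(s)-\Delta)^{-1}$ exists by the Lax–Milgram lemma. It acts on compactly supported measures by

$$R_m(s)\mu=N*\mu-R_m(s)\big(N^\flat*\mu+q_m(s)\,(N*\mu)\big). \tag{7}$$

For $s>0$, the Green function $\mathsf G_m(s;x,y)=(R_m(s)\delta_y)(x)$ is symmetric and continuous off the diagonal.

**A Carleman inequality.** We use Hähner's device [H]. For $\tau\ge1$ put $\|u\|_\tau=\|e^{\tau x_1}u\|$. For $u$ supported in $\overline B$, expand $e^{\tau x_1}u$ on $(-\pi,\pi)^d$ in the basis $e^{in\cdot x}$, $n\in\mathbb Z^d+(\frac12,0,\dots,0)$. Applying $-\Delta$ to $u$ multiplies the coefficients by $|n|^2-\tau^2+2i\tau n_1$, which has modulus at least $\tau$. Thus

$$\tau\|u\|_\tau\le\|\Delta u\|_\tau\qquad\text{if }\operatorname{supp}u\subset\overline B. \tag{8}$$

Dividing by this multiplier and restricting to $B$ defines an operator $\mathcal K_\tau$. For $u,f\in L^2$ and measures $\mu$, all supported in $\overline B$,

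$$\mathcal K_\tau(-\Delta u)=u,\qquad\|\mathcal K_\tau f\|_\tau\le\tau^{-1}\|f\|_\tau,\qquad\|\mathcal K_\tau\mu\|_\tau\le C\tau^{d/2}e^\tau|\mu|(\overline B). \tag{9}$$

The last bound uses $\sum|n|^{-4}<\infty$.

**Lemma 2.** *Let $m$ range over $\mathcal M$, $y$ over a compact set, and $g$ over a compact subset of $\mathcal P$ whose members vanish on a common half-line. Let $r\ge0$.*

*(a) For $V=0$, the function $\partial_t^r\widetilde E$ is jointly continuous in $(m,g,y,t,x)$. The same holds for any fixed modulation $V$ when $y\in\overline B$.*

*(b) For $V=0$, it is uniformly bounded. As $t\to\infty$ it tends to zero, uniformly in $(m,g,y)$ and locally uniformly in $x$.*

*Proof.* (a) Take a convergent sequence of parameters. By (5) and Arzelà–Ascoli, along a subsequence the solutions and all their time derivatives converge locally uniformly. The coefficients converge weak-$*$, so we can pass to the limit in the equation. Uniqueness identifies the limit.

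(b) By (3) and (4), all time derivatives of $\widetilde E$ are bounded in $L^2$ uniformly on $\mathbb R$. By the equation, they are bounded in $H^2$. The Laplace transform of $E$ is $s\hat g(s)u_s$, where $u_s=R_m(s)\delta_y$.

*Claim: for $R\ge1$, the function $su_s\in L^2(B_R)$ extends continuously to $\operatorname{Re}s\ge0$, jointly in $(s,m,y)$.*

Put $\xi(s)=s(1+\int(s+\lambda)^{-1}d\nu_0)^{1/2}$. Let $\Phi_s$ be $K_0(\xi|x|)/2\pi$ for $d=2$, with $K_0$ here the Bessel function, and $e^{-\xi|x|}/(4\pi|x|)$ for $d=3$. For $\operatorname{Re}s\ge0$, $s\ne0$, we have $\operatorname{Re}\xi>0$ unless $\operatorname{Re}s=0$ and $\nu_0=0$. Moreover, $\Phi_s$ is continuous in $L^2_{\rm loc}$, with norm $O(|\log|s||)$ near $0$.

The function $Q=q_m(s)-q_0(s)$ is supported in $\overline B$ and is $O(|s|+|s|^2)$. For $\operatorname{Re}s>0$,

$$u_s+\Phi_s*(Qu_s)=\Phi_s(\cdot-y)\quad\text{in }L^2(B_R). \tag{10}$$

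Near $s=0$, a Neumann series solves (10) and shows that $su_s\to0$ uniformly.

For $s\ne0$, the operator in (10) is the identity plus a compact operator. A null vector extends to a solution $v=-\Phi_s*(Qv)$ of $(q_m(s)-\Delta)v=0$ on $\mathbb R^d$. If $\operatorname{Re}s>0$, then $v=0$. If $s=i\varpi$, then $\varpi\operatorname{Im}q_m(s)\ge0$, and there are two cases.

- If $\nu_0\ne0$, then $v$ decays exponentially and $\int\operatorname{Im}q_m(s)|v|^2=0$. Since $\operatorname{Im}q_0(s)\ne0$, the function $v$ vanishes outside $B$.
- If $\nu_0=0$, Green's formula and the radiation condition give $\int_{|x|=R'}|v|^2\to0$ as $R'\to\infty$. By Rellich's lemma, $v$ vanishes outside $B$.

In both cases (8) gives $v=0$. Thus (10) is uniquely solvable.

Along a convergent sequence of parameters with nonzero limit $s$, bounded solutions of (10) are precompact, and their limits solve the limiting equation. Unbounded solutions would, after normalization, give a null vector. This proves the claim.

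Let $\phi$ be a Schwartz function of $t$ with integral $1$ and compactly supported Fourier transform. By the claim, the Fourier transforms of $\phi*E$ form a compact subset of $L^1(\mathbb R;L^2(B_R))$. So $\phi*E(t)\to0$ uniformly, by the Riemann–Lebesgue lemma. Also

$$\|E-\phi*E\|\le\sup_t\|E_t\|\int|t\phi(t)|\,dt,$$

which can be made arbitrarily small by scaling $\phi$. Hence $E(t)\to0$ in $L^2(B_R)$ uniformly, and so do its time derivatives. By (3), so does $\Delta\widetilde E=q_mE+g'N_y^\flat$. Interior elliptic estimates and $H^2\subset C^0$ finish the proof. ∎

## 3. What can be seen from the patch

We identify $L^2(B)$ with the functions in $L^2(\mathbb R^d)$ supported in $\overline B$. The next two lemmas replace unique continuation for the wave equation, whose usual forms do not cover measurable coefficients with memory. The use of the Phragmén–Lindelöf principle follows the pattern of Keldysh's completeness arguments.

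**Lemma 3.** *Let $\mu(s)$ be an entire function with values in the measures on $\overline B$, of total variation at most $C(1+|s|)e^{a|\operatorname{Re}s|}$. Suppose that $u_s=R_m(s)\mu(s)$ vanishes on $\omega$ for all $s>0$. Then $u_s$ extends to a holomorphic $L^2(B)$-valued function on $|s|>2\Lambda$. It satisfies $(q_m(s)-\Delta)u_s=\mu(s)$, and*

$$\|u_s\|\le C|s|^2e^{a|\operatorname{Re}s|}\qquad(|s|\ge3\Lambda). \tag{11}$$

*Proof.* For $s>0$, the function $u_s$ is real analytic outside $\overline B$, so it vanishes there.

For $|s|>2\Lambda$ we have $|q_m(s)|\le2\Lambda|s|^2$. Given $R>2\Lambda$, take $\tau=4\Lambda R^2$. By (9),

$$(I+\mathcal K_\tau q_m(s))^{-1}\mathcal K_\tau\mu(s)$$

is holomorphic on $2\Lambda<|s|<R$ and equals $u_s$ for positive $s$. These extensions agree for different $R$ and satisfy the equation, by the identity theorem. Taking $R=2|s|$ gives $\|u_s\|\le Ce^{C|s|^2}$.

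If $|\operatorname{Re}s|\ge3\Lambda^2$, then $\operatorname{Re}(q_m(s)/s)$ has the sign of $\operatorname{Re}s$ and modulus at least $1$. So $R_m(s)$ exists and has norm at most $|s|^{-1}$ on $L^2$. Formula (7) gives (11) there. The Phragmén–Lindelöf principle, applied to $u_s/s^2$ in the half-strips $|\operatorname{Re}s|\le3\Lambda^2$, $|\operatorname{Im}s|\ge3\Lambda$, gives the rest. ∎

**Lemma 4.** *Let $\mu_0,\mu_1$ be measures on $\overline B$. If $R_m(s)(\mu_0+s\mu_1)$ vanishes on $\omega$ for all $s>0$, then $\mu_0=\mu_1=0$.*

*Proof.* Lemma 3 with $a=0$ gives $u_s=\sum_{n\ge-2}u_ns^{-n}$ for $|s|>2\Lambda$. Also $q_m(s)=\sum_{l\ge0}\varepsilon_ls^{2-l}$, with $\varepsilon_0=\varepsilon$ and $|\varepsilon_l|\le\Lambda^{l+1}$.

The coefficients of $s^4,s^3,s^2$ in the equation give $u_{-2}=u_{-1}=u_0=0$. For $n\ge1$ we get $\Delta u_n=\sum_l\varepsilon_lu_{n+2-l}$. The sum $S_\tau=\sum_{n\ge1}(3\Lambda)^{-n}\|u_n\|_\tau$ is finite, and (8) gives

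$$\tau S_\tau\le(3\Lambda)^2\sum_{l\ge0}\Lambda^{l+1}(3\Lambda)^{-l}\,S_\tau.$$

For large $\tau$ this forces $S_\tau=0$. Hence $u_s=0$, and $\mu_0+s\mu_1=0$ for all $s$. ∎

For real $\alpha\in C_c^\infty(\mathbb R)$ and $y\in\omega$, note that $Y_0\alpha\in\mathcal P$. We define three kinds of functions.

- An *emission from $y$* is $U^\alpha_m(t,x;y)=E^0_{m,Y_0\alpha,y}(t,x)$. It solves $L_mU=(q_0\alpha)\delta_y$.
- A *reading at $y$* is $\mathsf d(m,\zeta)=\int\beta(t)E^0_{m,\zeta}(t,y)\,dt$, with real $\beta\in C_c^\infty(0,\infty)$.
- A *response from $y$ to $y'\in\omega\setminus\{y\}$* is $\mathsf a(m)=\int\beta(t)U^\alpha_m(t,y';y)\,dt$, with real $\beta\in C_c^\infty(\mathbb R)$.

By Lemma 2, readings and responses are continuous in all their arguments, including the points. So are emissions and their time derivatives, for $x\ne y$.

We use the following known theorem.

> Two potentials $q,q'\in L^\infty(B_2)$ are equal if the $H^1(B_2)$ solutions of $\Delta u=qu$ and of $\Delta u=q'u$ have the same set of Cauchy data.

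For $d=3$ see [SU, NSU]. For $d=2$ see [BIY, Theorem 2.2], which builds on [Bu].

**Lemma 5.** *(a) Polynomials in the responses are dense in $C(\mathcal M)$.*

*(b) For any $y\ne y'$ in $\omega$, the constant $1$ is a uniform limit on $\mathcal M$ of responses from $y$ to $y'$.*

*Proof.* Fix $s>0$. Choose $\alpha$ with $q_0(s)\hat\alpha(s)=1$, and let $\beta$ run through cutoffs of $e^{-st}$. By the bound in Lemma 2(b), the function $m\mapsto\mathsf G_m(s;y',y)$ is a uniform limit of responses.

(a) By Stone–Weierstrass it suffices to show that these functions separate media. Suppose they agree for $m$ and $m'$.

The operator $D=R_m(s)-R_{m'}(s):H^{-1}\to H^1$ is symmetric, and every $Df$ is analytic outside $\overline B$. For $f\in C_c^\infty(\omega)$, the function $Df$ vanishes on $\omega$, hence outside $\overline B$. By symmetry, the same holds for every $f\in H^{-1}$ with compact support outside $\overline B$.

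Let $u\in H^1(B_2)$ solve $\Delta u=q_m(s)u$. Extend it to a compactly supported $H^1$ function and put $f=(q_m(s)-\Delta)u$. Then $R_{m'}(s)f$ solves the equation for $m'$ in $B_2$ and equals $u$ near $\partial B_2$. Exchanging $m$ and $m'$, we see that the Cauchy data agree.

Thus $q_m(s)=q_{m'}(s)$ for almost every $x$ and all rational $s>0$. Expansion at $s=\infty$ recovers $\varepsilon$ and all moments of $\nu$. So $m=m'$.

(b) Use $R_m=R_0-R_0(Q-QR_mQ)R_0$. For $s\ge1$ we have $\|Q\|_\infty\le Cs^2$, $\|R_m\|\le\Lambda s^{-2}$ and $s\le\xi\le Cs$. Therefore

$$|\mathsf G_m(s;y',y)-\Phi_s(y'-y)|\le Cs^2e^{-2\xi\operatorname{dist}(\omega,B)},\qquad\Phi_s(y'-y)\ge cs^{-1/2}e^{-\xi|y'-y|}.$$

Since $|y'-y|<\operatorname{dist}(\omega,B)$, the quotient $\mathsf G_m/\Phi_s$ tends to $1$ uniformly in $m$ as $s\to\infty$. ∎

## 4. A modulation can record and replay

A *program with gap $\ell>0$* is a finite list of *cells* $(y_j,\beta_j,\alpha_j)$. The points $y_j\in\omega$ lie on distinct lines parallel to the $x_1$-axis. The real functions $\beta_j,\alpha_j\in C_c^\infty(0,\infty)$ satisfy

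$$\min\operatorname{supp}\alpha_j-\max\operatorname{supp}\beta_j\ge\ell.$$

The *field of the program* is

$$E^\sharp=E^0_{m,\zeta}+\sum_jc_jU_m^{\alpha_j}(\cdot\,;y_j),\qquad c_j=\int\beta_j(t)E^\sharp(t,y_j)\,dt. \tag{12}$$

Order the cells by $\max\operatorname{supp}\beta_j$. By causality, $c_j$ involves only earlier cells, so (12) is a recursion.

**Proposition 6.** *Fix a program with gap $\ell$, a compact set $Z$ of sources, $T>1$ and $\eta>0$. There is $V\in\mathcal V_{34/\ell}$ such that*

$$|\partial_t^r(E^V_{m,\zeta}-E^\sharp)|<\eta\quad\text{on }[1,T]\times\overline B,\qquad r=0,1,$$

*for all $m\in\mathcal M$ and $\zeta\in Z$.*

*Proof.* Enlarge $T$ so that all the time supports lie in an interval $[t^-,t^+]\subset(0,T)$. We work on $t\le T$. All estimates are uniform in $(m,\zeta)$.

**Step 1: the modulation.** Choose disjoint open tubes $\Sigma_j$ parallel to the $x_1$-axis, with $y_j\in\Sigma_j$ and closures missing $\overline B$. Choose:

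- $\theta_j\in C_c^\infty(\omega\cap\Sigma_j)$, equal to $1$ near $y_j$;
- a smooth $\rho_j\ge0$ of integral $1$, supported where $\theta_j=1$;
- $\chi_j\in C_c^\infty((0,T)\times(\omega\cap\Sigma_j))$, with $0\le\chi_j\le1$, equal to $1$ near $[t^-,t^+]\times\operatorname{supp}\theta_j$.

With $\gamma=\frac12\nu_0([0,\Lambda])$, put

$$\varphi_j=e^{-\gamma t}\beta_j(t)\theta_j(x),\qquad\psi_j=-e^{\gamma t}\alpha_j(t)\rho_j(x).$$

For small $h>0$ and $(p,k)\in\mathbb Z^2$, define

$$\kappa=\frac3\ell\log\frac1h,\qquad e_{pk}=\exp\Big(\frac ih\big(pt+k\sqrt{1+6h\kappa}\,x_1\big)\Big),\qquad W_j(t)=e^{\kappa(t-t_j)},$$

where $t_j=\max\operatorname{supp}\beta_j+\ell/3$. Then

$$W_j\le h\ \text{ on }\operatorname{supp}\varphi_j,\qquad W_j\ge h^{-2}\ \text{ on }\operatorname{supp}\psi_j. \tag{13}$$

Set $V=\sum_j(V_j^A+V_j^R+V_j^P)$, where the three terms amplify, record and play back:

$$V_j^A=h\kappa\chi_j\,(6+2ie_{2,0}-2ie_{-2,0}),$$

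$$V_j^R=2ihW_j\varphi_j\sum_{p,k=\pm1}p\,e_{pk},\qquad V_j^P=\frac{\psi_j}{4W_j}\sum_{p,k=\pm1}e_{pk}.$$

All three are real, and $V^A_j=h\kappa\chi_j(6-4\sin(2t/h))$. By (13), $V_j^R$ and $V_j^P$ are $O(h^2)$ with gradients $O(h)$, and they are supported where $\chi_j=1$. So for small $h$,

$$0\le V\le11h\kappa,\qquad|\nabla_{t,x}V|\le11\kappa. \tag{14}$$

For $b>0$ we have $\min(h,b)\log(1/h)\le b\log(e+1/b)$. Hence $\|V\|_{LL}<34/\ell$ for small $h$.

**Step 2: spaces of expansions.** A family of smooth functions depending on $(h,m,\zeta)$ is *tame in $\Sigma_j$* if it vanishes for $t\le0$, has spatial support in a fixed compact subset of $\Sigma_j$, and has each derivative bounded by a constant times a power of $\kappa$. By (13), $h^{-1}W_j\varphi_j$ and $h^{-2}W_j^{-1}\psi_j$ are tame. So are $h^{-2}W_j^2\varphi_j$ and $h^{-4}W_j^{-2}\psi_j$.

Let $\mathcal A$ and $\mathcal R$ consist of finite sums of the following terms, with $j$ arbitrary and $f$ tame in $\Sigma_j$.

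| Type | Mode | Terms of $\mathcal A$ | Terms of $\mathcal R$ |
|---|---|---|---|
| 1 | $p=k=0$ | $G_mf$ | $f$ |
| 2 | $p\ne0$, $k=0$ | $fe_{p0}$ | $h^{-2}fe_{p0}$ |
| 3 | $p^2=k^2\ne0$ | $W_jfe_{pk}$ | $h^{-1}W_jfe_{pk}$ |
| 4 | $k\ne0$, $p^2\ne k^2$ | $hW_jfe_{pk}$ | $h^{-1}W_jfe_{pk}$ |

The operator in (2) is $Mu=L_mu+q_0(Vu)$. We compute it on $\mathcal A$ modulo $h\mathcal R$.

In the tubes, $L_m=L_0$. The memory term in (3) has order zero on oscillating terms, because

$$w_2*(W_jfe_{pk})=W_je_{pk}\,\big((w_2e^{-(\kappa+ip/h)t})*f\big)$$

and the last factor is tame. The same holds without $W_j$. Thus

$$L_0(fe_{pk})=e_{pk}\Big[\frac{k^2-p^2}{h^2}f+\frac1h\big(6\kappa k^2+2ip(\partial_t+\gamma)-2ik\partial_1\big)f+\text{tame}\Big]. \tag{15}$$

This also holds with $W_jf$ in place of $f$, with error $W_j\cdot$tame.

Let $\mathcal Q$ consist of finite sums of terms $fe_{p0}$ with $p\in\mathbb Z$, and $hW_jfe_{pk}$ with $k\ne0$. Then $q_0\mathcal Q\subset\mathcal R$. On each mode other than $(0,0)$, the operator $q_0$ acts as $-p^2/h^2$ modulo $h\mathcal R$.

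By (13), $V\mathcal A\subset\mathcal Q$. Modulo $h\mathcal Q$, only three kinds of products remain:

- $V_j^A$ times type 3;
- $V_j^R$ times types 1 and 2;
- the modes with $k=0$ in $V_j^P$ times type 3.

To check this, note first that $V_j^A$ has size $h$ and preserves $k$. Next, $V_j^R$ times type 3 has size $hW_j^2\le\min(h^3,h^2W_j)$. On $\operatorname{supp}\psi_j$ we have $W_j^{-1}\le1\le h^2W_j$, which disposes of all modes with $k\ne0$ produced by $V_j^P$. Type 4 is smaller than type 3 by a factor $h$. Finally, $V_j$ vanishes on the other tubes.

Now apply $M$ to

$$u+\sum_j\sum_{p^2=k^2\ne0}W_jb^j_{pk}e_{pk}, \tag{16}$$

where $u$ has type 1 and the finitely many $b^j_{pk}$ are tame. Write $\langle b\rangle=\frac14\sum_{p,k=\pm1}b_{pk}$. Let $\mathbf 1$ be the vector with entries $1$ for $p,k=\pm1$ and $0$ otherwise. By (15) and the list above, the parts of types 1 and 3 of the result are

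$$L_mu+q_0\sum_j\psi_j\langle b^j\rangle\qquad\text{and}\qquad\sum_{j,p,k}\frac{2ip}hW_j\big(\mathcal D_jb^j-\varphi_ju\mathbf 1\big)_{pk}e_{pk}, \tag{17}$$

where

$$(\mathcal D_jb)_{pk}=\Big(\partial_t+\gamma+\kappa-\frac kp\partial_1-3ip\kappa(1-\chi_j)\Big)b_{pk}-\mathbf 1_{pk}\,\kappa\chi_j\,b_{-p,k}.$$

The other terms that remain modulo $h\mathcal R$ have type 4, or have type 2 and are supported in some $\operatorname{supp}\psi_j$.

**Step 3: solving the leading equations.** The system $\mathcal D_j$ is symmetric hyperbolic in $(t,x_1)$. Its zeroth-order matrix has nonnegative Hermitian part, since $0\le\chi_j\le1$. So its causal inverse obeys an $L^2$ estimate independent of $\kappa$. Differentiating the system gives estimates for each derivative, with a power of $\kappa$ depending only on the order. Propagation is along $x_1$ at unit speed. Hence $\mathcal D_j^{-1}$ preserves tameness.

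Define

$$\mathcal T_\kappa u=\sum_j\psi_j\big\langle\mathcal D_j^{-1}(\varphi_ju\mathbf 1)\big\rangle.$$

If $u=0$ for $t\le t_0$, then $\mathcal T_\kappa u=0$ for $t\le t_0+\ell$. On $t\le T$ we therefore have

$$(I+G_mq_0\mathcal T_\kappa)^{-1}=\sum_{0\le n\le T/\ell}(-G_mq_0\mathcal T_\kappa)^n. \tag{18}$$

It follows that both expressions in (17) can be prescribed. Indeed, for tame data the system

$$L_mu+q_0\sum_j\psi_j\langle b^j\rangle=f,\qquad\mathcal D_jb^j-\varphi_ju\mathbf 1=f^j$$

reduces to $(I+G_mq_0\mathcal T_\kappa)u=G_m\big(f-q_0\sum_j\psi_j\langle\mathcal D_j^{-1}f^j\rangle\big)$.

*Every element of $\mathcal R$ lies in $M\mathcal A+h\mathcal R$.* We remove its terms in four stages.

1. Remove each term $h^{-2}fe_{p0}$ using $-p^{-2}fe_{p0}$. This creates terms only through $V^R$, and they have types 3 and 4.
2. Remove all terms of types 1 and 3 using (16). This creates terms of type 4, and terms of type 2 supported in the sets $\operatorname{supp}\psi_j$.
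3. Remove the latter as in stage 1. Nothing is created, because $V^R$ vanishes on these sets.
4. Remove each term $h^{-1}W_jfe_{pk}$ of type 4 using $h(k^2-p^2)^{-1}W_jfe_{pk}$. Nothing is created.

**Step 4: comparison with the true field.** The field $E^0=E^0_{m,\zeta}$ is bounded in $C^\infty([0,T]\times\overline\omega)$. So the product computations for type 1 apply to it. Put

$$u_\kappa=(I+G_mq_0\mathcal T_\kappa)^{-1}E^0,\qquad b^j=\mathcal D_j^{-1}(\varphi_ju_\kappa\mathbf 1).$$

Form (16) and apply stages 3 and 4. We obtain $E_1$, equal to $u_\kappa$ on $\overline B$, with $ME_1-g'\delta_z\in h\mathcal R$. Iterating Step 3 gives, for each $n$, a function

$$E_n\in E_1+h\mathcal A\qquad\text{with}\qquad ME_n-g'\delta_z\in h^n\mathcal R.$$

Since $W_j\le h^{-3T/\ell}$, this residual is $O(h^{n-C})$ in $C^3_tL^2_x$, with $C$ independent of $n$. By (14), the constant in (5) for $r\le1$ is at most a fixed power of $1/h$. For a large fixed $n$, it follows that $E^V-E_n$ and its time derivative are $O(h)$ in $H^2$.

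On $\overline B$, only terms of type 1 contribute to $E_n-E_1$. Hence

$$\partial_t^r(E^V-u_\kappa)=O(h\kappa^C)\quad\text{on }[1,T]\times\overline B,\qquad r=0,1. \tag{19}$$

**Step 5: the stored wave stays in place.** Let $u$ range over a bounded set of $C^\infty([0,T]\times\overline\omega)$. We show that

$$\mathcal T_\kappa u=\mathcal Tu+O(\kappa^{-1})\ \text{ in }C^\infty,\qquad\mathcal Tu:=-\sum_j\alpha_j(t)\rho_j(x)\int\beta_j(t')u(t',x)\,dt'. \tag{20}$$

Fix $j$ and $k=\pm1$, and write $b_{\pm1,k}=S\pm D$. Where $\chi_j=1$, the system $\mathcal D_jb=\varphi_ju\mathbf 1$ reads

$$(\partial_t+\gamma)S-k\partial_1D=\varphi_ju,\qquad(\partial_t+\gamma+2\kappa)D=k\partial_1S.$$

It has a formal causal solution $\sum_l\kappa^{-l}(S_l,D_l)$, given by $D_0=0$, $(\partial_t+\gamma)S_0=\varphi_ju$, and

$$2D_{l+1}=k\partial_1S_l-(\partial_t+\gamma)D_l,\qquad(\partial_t+\gamma)S_{l+1}=k\partial_1D_{l+1}.$$

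Every coefficient is supported in $[t^-,\infty)\times\operatorname{supp}\theta_j$. So on $t\le t^+$, the series truncated at order $n$ solves the actual system with error $O(\kappa^{-n})$.

For any given derivative, $\mathcal D_j^{-1}$ loses only a fixed power of $\kappa$. Taking $n$ large gives $b_{pk}=S_0+O(\kappa^{-1})$ in $C^\infty$ on $t\le t^+$, for $p,k=\pm1$. Since $\psi_jS_0$ is the $j$th term of $\mathcal Tu$, this proves (20).

**Step 6: the limit.** By (18)–(20), as $h\to0$, the field $E^V$ and its time derivative converge uniformly on $[1,T]\times\overline B$. The limit is the solution of $u=E^0-G_mq_0\mathcal Tu$, that is,

$$u=E^0+\sum_j\int\rho_j(y)\,\tilde c_j(y)\,U_m^{\alpha_j}(\cdot\,;y)\,dy,\qquad\tilde c_j(y)=\int\beta_j(t)u(t,y)\,dt.$$

This system is triangular in the same way as (12), and no cell contributes to its own $\tilde c_j$. Shrink the support of each $\rho_j$ to $y_j$. Lemma 2(a) and induction on $j$ give $\sup_{\operatorname{supp}\rho_j}|\tilde c_j-c_j|\to0$. Hence $u\to E^\sharp$ in the required norm. Choosing first the $\rho_j$ and then $h$ completes the proof. ∎

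## 5. Computing with the unknown medium

**Proposition 7.** *Let $Z$ be a compact set of sources. Let $F(m,\zeta,t,x)$ be a finite sum of products $\mathsf p(m)\,\mathsf d(m,\zeta)\,U^\alpha_m(t,x;y)$, where $\mathsf p\in C(\mathcal M)$ and $\mathsf d$ is a reading. For every $\eta>0$ and every sufficiently large $T$, some $V\in\mathcal V_\eta$ satisfies*

$$\big|\partial_t^r\big(E^V_{m,\zeta}(T+t,x)-F(m,\zeta,t,x)\big)\big|<\eta,\qquad r=0,1,$$

*on $\mathcal M\times Z\times[-1,1]\times\overline B$.*

*Proof.* A *chain* is a product $\mathsf d\,\mathsf a_1\cdots\mathsf a_{n-1}U$, where $\mathsf d$ is a reading at $y_1$, each $\mathsf a_i$ is a response from $y_i$ to $y_{i+1}$, and $U$ is an emission from $y_n$.

By Lemma 5(a), we may assume that each $\mathsf p$ is a monomial in the responses. Where the points of consecutive factors do not match, insert a response close to $1$, using Lemma 5(b). So we may assume that $F$ is a finite sum of chains. By continuity, we may move the points slightly so that all points of all chains lie on distinct lines parallel to the $x_1$-axis.

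Number the responses $1,\dots,P$, in increasing order along each chain. Put $\Theta=T/(P+1)$. Place one cell at each point, as follows.

- The first cell of a chain reads with the function $\beta$ that defines $\mathsf d$.
- Suppose $\mathsf a_i$ has number $p$ and is defined by $(\alpha,\beta)$. The cell at $y_i$ emits with $\alpha(\cdot-p\Theta)$, and the cell at $y_{i+1}$ reads with $\beta(\cdot-p\Theta)$.
- The last cell emits with $\alpha(\cdot-T)$, where $\alpha$ defines $U$.

For large $T$ this is a program with gap at least $\Theta-C$.

The first cell of each chain stores $c_1=\mathsf d(m,\zeta)$. Consider the reading near time $p\Theta$. Later emissions have not begun. By Lemma 2(b), the original field and all earlier emissions contribute $o(1)$ as $T\to\infty$, uniformly in $(m,\zeta)$, provided the earlier stored numbers are bounded. Induction on $p$ gives both this boundedness and

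$$c_{i+1}=\mathsf a_i(m)\,c_i+o(1).$$

By the same decay, only the last emission of each chain contributes more than $o(1)$ near time $T$. Thus $E^\sharp(T+t,x)=F+o(1)$, together with its time derivative. The gap tends to infinity, so Proposition 6 finishes the proof. ∎

## 6. Proofs of the main results

### Proof of Theorem C

*Necessity.* By Lemma 2(a), an attainable $K$ is a uniform limit of continuous functions. If $\mu$ is silent in $m$, then $\int E^0_{m,\zeta}\,d\mu$ vanishes on $\omega$, so it also solves the modulated equation. By uniqueness it equals $\int E^V_{m,\zeta}\,d\mu$. By Lemma 2(b), its Cauchy data on $\overline B$ tend to zero as $T\to\infty$. Hence $\int K\,d\mu=0$.

*Sufficiency.* Fix $m$. If a measure $\mu$ annihilates all readings $\mathsf d(m,\cdot)$, then $\int E^0_{m,\zeta}\,d\mu$ vanishes on $\mathbb R\times\omega$. Its Laplace transform is analytic in $x$ outside $\overline B$, so $\mu$ is silent. By Hahn–Banach, each $K_r(m,\cdot,x)$ lies in the closed span of the readings in $C(Z)$.

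Next, the pairs $(U,\partial_tU)|_{t=0}$, with $U$ an emission, span a dense subspace of $C(\overline B)^2$. Indeed, let $(\mu_0,\mu_1)$ annihilate them. Translating $\alpha$ gives

$$\int U_m^\alpha(t,x;y)\,d\mu_0(x)+\int\partial_tU^\alpha_m(t,x;y)\,d\mu_1(x)=0$$

for all $t$, $\alpha$ and $y\in\omega$. By the Laplace transform and the symmetry of $\mathsf G_m$, the function $R_m(s)(\mu_0+s\mu_1)$ vanishes on $\omega$. Lemma 4 gives $\mu_0=\mu_1=0$.

These two facts and a partition of unity in $x$ approximate $K(m,\cdot,\cdot)$ within $\eta/2$ by a finite sum of terms $\mathsf d\cdot(U,\partial_tU)|_{t=0}$. By continuity, the same readings and emissions work for all media near $m$. A finite partition of unity on $\mathcal M'$, extended continuously to $\mathcal M$, gives a function $F$ to which Proposition 7 applies.

*Conducting media.* These media form a closed set, and the stated target is continuous by Lemma 2(a). Let $\mu$ be silent and put $u=\int E^0_{m,\zeta}\,d\mu$. For $t\ge t_1$, the function $u$ is supported in $\overline B$ and solves $\varepsilon u_{tt}+\sigma u_t=\Delta u$. Therefore

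$$\int_0^\infty e^{-st}u(t_1+t)\,dt=R_m(s)\big(\varepsilon u_t(t_1)+\sigma u(t_1)+s\varepsilon u(t_1)\big).$$

The left side vanishes on $\omega$. Lemma 4 gives $u(t_1)=u_t(t_1)=0$, as required. ∎

### Proof of Theorem A

Take $Z=\{g\}\times\overline B$. If $\mu$ is silent, then $s\hat g(s)R_m(s)\mu=0$ on $\omega$. The zeros of $\hat g$ are isolated, so Lemma 4 gives $\mu=0$. Theorem C therefore applies to every continuous $K$. ∎

### Proof of Theorem B

By compactness of the family, we can choose $a\in(0,1]$ with two properties, for all $m\in\mathcal M'$ and $z\in\overline B$.

- The eikonal problem $\sqrt\varepsilon\,\partial_tS=-|\nabla_xS|$, $S|_{t=0}=(x-z)\cdot\xi$, has a smooth solution for $|t|\le3a$ and $\xi\in\mathbb R^d\setminus\{0\}$, with $\partial_tS\ne0$.
- Rays leaving $z$ in different directions do not meet for $0<|t|\le3a$.

Fix $m$ and $z$. Put $\Omega=[-a,a]\times\overline B$ and $X_0=(0,z)$.

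*Claim: a measure $\mu$ on $\Omega$ that annihilates all emissions has no atom at $X_0$.*

Put $\mu(s)=\int e^{st}\mu(dt,\cdot)$. As above, $u_s=R_m(s)\mu(s)$ vanishes on $\omega$, so Lemma 3 applies. Split the Laurent series of $u_s$ into two parts.

By (11) and the Paley–Wiener–Schwartz theorem, the entire part is the Laplace transform of a distribution supported in $[-a,a]$. The remainder $\sum_{n\ge1}u_ns^{-n}$ is the transform of $1_{t>0}\sum_{n\ge1}u_nt^{n-1}/(n-1)!$. So there is an $L^2(B)$-valued distribution $u(t)$, zero for $t<-a$ and smooth for $t>a$, such that $L_mu$ is the time reflection of $\mu$. For every smooth $\Psi$ with compact time support,

$$\int\Psi\,d\mu=\int\big\langle u(-t),L_m\Psi(t)\big\rangle\,dt, \tag{21}$$

where the bracket is the bilinear pairing on $L^2(B)$.

Take the geometric optics solution [La]

$$\Psi_h=\chi(t)\int e^{iS(t,x,\xi)/h}A_h(t,x,\xi)\,d\xi.$$

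Here $\chi\in C_c^\infty(-3a,3a)$ equals $1$ on $[-2a,2a]$. The initial amplitude is a fixed function in $C_c^\infty(\mathbb R_\xi^d\setminus\{0\})$ with integral $1$.

Since $\partial_tS\ne0$, integration by parts expands the memory term in (3) into local terms of lower order. So the usual transport equations determine a classical amplitude $A_h$ with $L_m\Psi_h=O(h^\infty)$ in $C^\infty$ for $|t|<2a$.

On $t<-a$, the function $u(-t)$ is smooth in $t$. Integration by parts in $t$ shows that this part of (21) is also $O(h^\infty)$. Thus $\int\Psi_h\,d\mu\to0$.

The functions $\Psi_h$ are uniformly bounded, and $\Psi_h(X_0)=1$. The gradient $\nabla_\xi S(t,x,\xi)$ vanishes only if the ray from $(z,\xi)$ is at $x$ at time $t$. For $(t,x)\ne X_0$ this happens for at most one direction of $\xi$, a null set. Hence $\Psi_h(t,x)\to0$ by nonstationary phase. Dominated convergence proves the claim.

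Let $\Xi(t,x)=\eta+(1-|(t,x-z)|/\varrho)_+$, and give $C(\Omega)$ the norm $\max|U|/\Xi$. Consider evaluation at $X_0$ on the span of the emissions. By Hahn–Banach, it is represented by a measure $\mu'$ such that $\int\Xi\,d|\mu'|$ equals its norm. The claim, applied to $\delta_{X_0}-\mu'$, gives $\mu'(\{X_0\})=1$. So the norm is at least $1+\eta$.

Consequently some linear combination $U$ of emissions satisfies $U(X_0)>1$ and $|U|<\Xi$ on $\Omega$. These strict inequalities persist for nearby $(m,z)$, and they are preserved by convex combinations. A partition of unity on $\mathcal M'\times\overline B$ gives a finite sum $\sum c_j(m,z)U_j$, with continuous $c_j$, that satisfies them with a uniform margin.

There are no nonzero silent measures on $\{g\}\times\overline B$. As in the proof of Theorem C, each $c_j$ is therefore a uniform limit of finite sums $\sum\mathsf p(m)\mathsf d(m,z)$. Proposition 7 finishes the proof. ∎

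### Proof of Proposition D

Take the homogeneous medium, put $\sigma_0=\nu_0(\{0\})$, and suppose that $\frac12\|V_t\|_\infty+\Lambda\|V\|_\infty\le\sigma_0$. For each $x$ and $\lambda$, since $V\ge0$ and $P_\lambda$ is a contraction,

$$\int_{-\infty}^tE(F-P_\lambda F)\ge-\|V\|_\infty\int_{-\infty}^tE^2.$$

The atom at $\lambda=0$ contributes at least $\sigma_0\int E^2$. So the second term in (6) is nonnegative, and (4) remains valid. Applying it to $\widetilde E$ gives $\|E^V(T)\|\le C(g)$, independently of $T$ and of such $V$. A large constant target $K_0$ cannot be approximated. ∎
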